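\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rex}{Running Example, Part}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\hG}{\widehat G}
\newcommand{\hM}{\widehat M}

\title{The Polynomial Big-O Problem for Tropical Automata:\\
Optimal Exponents and Exact Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the joint growth of any finite family of max-plus and min-plus
automata with weights in $\mathbb N$. The set of vectors of logarithms of their
values is at bounded distance from a computable finite union of rational
polyhedral cones. One can therefore compute the least $\alpha$ with
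$f=O(g^\alpha)$, and decide whether one polynomial in the values is at most a
constant times another. For max-plus automata this polynomial big-O problem is
PSPACE-complete, as was known for the single inequality $f\le cg+c$. With both
kinds of automata it is coNEXPTIME-complete, already for $f\le cg+c$ with $f$
min-plus and $g$ max-plus. The proof combines factorisation forests, a
decomposition of flows and an entropy argument.
\end{abstract}

\section{Introduction}

A tropical automaton adds up natural numbers along its accepting runs and
returns the largest total (max-plus) or the smallest (min-plus). Such automata
model worst-case and best-case costs, for instance in the analysis of running
times~\cite{CDZ14}. Whether two of them satisfy $f\le g$ is
undecidable~\cite{Kro94}, so coarser comparisons have been studied.
\begin{itemize}
\item The theory of regular cost functions decides whether $f$ is bounded on
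every set of words on which $g$ is bounded~\cite{Col09}. This ignores growth
rates.
\item For two min-plus automata, Colcombet and Daviaud~\cite{CD13} proved that
this property is equivalent to the \emph{big-O} property: $f\le cg+c$ for some
constant $c$.
\item For two max-plus automata the equivalence fails. Daviaud, Purser and
Tcheng~\cite{DPT25} proved that the big-O problem is PSPACE-complete.
\item For one max-plus automaton, Colcombet, Daviaud and Zuleger~\cite{CDZ14}
compute a rational exponent governing the length of the longest word of value
at most $N$.
\end{itemize}

In this paper we treat all comparisons such as $f=O(g^{5/2})$ or
$f_1f_2=O(g_1g_2+g_3^3)$, for any number of automata of either kind. All of
them are read off one polyhedral object (Theorem~\ref{thm:cone}). For max-plus
automata they can still be decided in polynomial space. This extends the main
theorem of~\cite{DPT25}, and it computes the exponent of~\cite{CDZ14} in
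polynomial space. With both kinds of automata the problem is
coNEXPTIME-complete (Theorem~\ref{thm:main}). To our knowledge, even the
decidability of $f\le cg+c$ for min-plus $f$ and max-plus $g$ is new.

Several ingredients have earlier sources. The use of Simon's factorisation
theorem~\cite{Sim90} with words made of nested loops follows
\cite{Sim94,CD13,CDZ14,DPT25}, and Lemma~\ref{lem:idem}(a) restates the
analysis of idempotent nodes in~\cite{DPT25}. Flows and distance automata were
linked through minimum cuts in~\cite{CFO21}, in the direction opposite to ours.
Counting the classes of an idempotent to bound nesting goes back to work on
limitedness~\cite{Leu88,Sim94}; see~\cite{Jec21,GMT25} for recent bounds of
this kind. Our averaging step is in the spirit of Shearer's
lemma~\cite{CGFS86}, and the lower bound uses the doubling of formulas familiar
from~\cite{FR74}.

\paragraph{Organisation of the paper.}
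Section~\ref{sec:aut} fixes the notation and Section~\ref{sec:res} states the
results. Sections~\ref{sec:flow}--\ref{sec:match} prove the polyhedral
description. Sections~\ref{sec:pspace} and~\ref{sec:nexp} give the two decision
procedures, and Section~\ref{sec:hard} gives the lower bound.

\section{Tropical automata}\label{sec:aut}

A \emph{tropical automaton} is a non-deterministic finite automaton with weights
in $\mathbb N$ on its transitions, declared either \emph{max-plus} or
\emph{min-plus}. The weight of a run is the sum of its weights. The value of an
accepted word is the largest, respectively the smallest, weight of an accepting
run. Replacing each positive weight by $1$ changes values by a bounded factor,
so we assume that all weights are $0$ or $1$. Initial and final weights would
only change values by a bounded amount, and are omitted.

We fix tropical automata $\A_1,\dots,\A_k$ over $\Sigma$, with $n$ states in
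total, computing $f_1,\dots,f_k$. Let $D$ be the set of non-empty words accepted
by all of them, and put
\[
\Log(w)=\bigl(\log(1+f_1(w)),\dots,\log(1+f_k(w))\bigr)\qquad(w\in D).
\]
Logarithms are in base $2$, and $\log0=-\infty$. We write $x\lesssim y$ if
$x\le cy$ for a constant $c$ that does not depend on words or real parameters,
and $x\asymp y$ if $x\lesssim y\lesssim x$.

\begin{rex}
We borrow the example of~\cite{DPT25}. Over $\{a,b\}$, let $f_1$ be the length,
and let $f_2$ be the maximum of the number of $b$'s and the length of the
longest block of $a$'s. Both are max-plus, and $f_2\le f_1\le f_2^2+2f_2$.
\end{rex}

\section{The polynomial big-O problem}\label{sec:res}

The \emph{polynomial big-O problem} takes the automata and two finite non-empty
sets $P,R\subseteq\mathbb Q^k$, written in binary. It asks whether
\[
\sum_{a\in P}\prod_j(1+f_j(w))^{a_j}\ \lesssim\
\sum_{b\in R}\prod_j(1+f_j(w))^{b_j}\qquad(w\in D).
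\]
The problem of~\cite{DPT25} is the max-plus case $P=\{(1,0)\}$,
$R=\{(0,1)\}$, together with an inclusion test between the accepted languages.

\begin{thm}\label{thm:cone}
One can compute a finite union $\C\subseteq\mathbb R_{\ge0}^k$ of rational
polyhedral cones at finite Hausdorff distance from $\Log(D)$.
\end{thm}

Since $\C$ is closed under limits and scaling, it is unique. The answer to the
polynomial big-O problem is negative if and only if
\begin{equation}\label{eq:no}
\text{some $x\in\C$ and $a\in P$ satisfy $\langle a-b,x\rangle>0$ for all
$b\in R$.}
\end{equation}

\begin{thm}\label{thm:main}
The polynomial big-O problem is PSPACE-complete for max-plus automata and
coNEXPTIME-complete for tropical automata. The latter hardness holds already
for the question $f\le cg+c$, with $f$ min-plus and $g$ max-plus.
\end{thm}

\begin{thm}\label{thm:exp}
Let $f,g$ be computed by tropical automata with common domain $D\ne\emptyset$.
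Either $f$ is unbounded on a subset of $D$ on which $g$ is bounded, or there is
a computable rational $\alpha\ge0$ with
\[
\max\{1+f(w)\mid w\in D,\ g(w)\le N\}=\Theta(N^\alpha).
\]
If both automata are max-plus, then deciding which case holds and computing
$\alpha$ take polynomial space, and $\alpha$ is at most the number of states of
the automaton for $g$.
\end{thm}

The first part follows from Theorem~\ref{thm:cone}. The first case occurs when
some $x\in\C$ has $x_2=0<x_1$. Otherwise
$\alpha=\max\{x_1\mid x\in\C,\ x_2\le1\}$ is the optimum of finitely many
bounded linear programs. Then $x_1\le\alpha x_2$ on $\C$, and scaling an
optimal point gives the matching lower bound.

\begin{rex}
Here $\C=\{x\mid x_2\le x_1\le2x_2\}$ and $\alpha=2$.
\end{rex}

\paragraph{Proof schema.}
We replace each word by an instance of one of finitely many \emph{patterns},
which are expressions with nested loops. On a pattern, $\Log$ is essentially a
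piecewise linear function of the logarithms of the numbers of repetitions.
There are two obstacles. First, lower bounds on a min-plus automaton concern
all its runs; we certify them by nested sums and minima of bounded depth.
Second, the factors below an idempotent node have unrelated sizes, and keeping
only factors of one size would lose a logarithm; we average their parameters
instead. The complexity bounds then come from shrinking the patterns.

\section{Certificates for min-plus automata}\label{sec:flow}

A \emph{scheme} is a finite rooted tree. Its inner nodes are labelled sum or
min, its root is a sum node, and its leaves are labelled $1$ or $\infty$. A
\emph{marking} of an interval $J$ of positions gives each node a family of
disjoint intervals, its \emph{blocks}. The only block of the root is $J$, blocks
of leaves are single positions, and each block of a non-root node lies in a
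block of its parent.

The \emph{value} of a block of a leaf is its label. The value of a block of an
inner node is the sum or the minimum of the values of the children's blocks
that it contains. An empty sum is $0$ and an empty minimum is $\infty$. The
value of the marking is that of $J$. We encode a marking of a word by recording
on each letter, for each non-root node, whether the position lies in, begins or
ends a block.

\begin{prop}\label{prop:cert}
For every min-plus automaton, computing $f$, one can compute a scheme and a
regular set of \emph{valid} marked words such that, for each accepted word $w$,
all valid markings have value $\lesssim f(w)$ and one has value $\gtrsim f(w)$.
\end{prop}

\subsection{From runs to flows}

Let $Q$ be the set of states and $w=a_1\cdots a_m$ an accepted word. We build a
network with a vertex $(i,X)$ in \emph{layer} $i$ for all $0\le i\le m$ and
$X\subseteq Q$. At position $i$ there is an edge from $(i-1,X)$ to $(i,Y)$. Its
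capacity is the least weight of an $a_i$-transition from $X$ to $Q\setminus Y$,
or $\infty$ if there is none. Edges of capacity $0$ are removed. A \emph{flow}
is a finite multiset of paths using each edge of capacity $1$ at most once. Its
size is the number of paths.

A \emph{task} $\tau=(J,A,U,B)$ consists of an interval of positions and three
disjoint sets of vertices. A flow for $\tau$ has paths from $A$ to $B$, with
positions in $J$ and inner vertices in $U$. Let $\Phi(\tau)$ be the supremum of
the sizes of these flows. The \emph{width} of $\tau$ is the largest number of
vertices of $U$ in one layer. In the \emph{main task}, $J=[1,m]$, the set $A$
consists of the $(0,X)$ with $X$ containing all initial states, $B$ consists of
the $(m,X)$ with $X$ containing no final state, and $U$ is the union of the
other layers.

\begin{lem}\label{lem:dual}
The main task satisfies $f(w)\le\Phi\le4^{|Q|}f(w)$.
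\end{lem}
\begin{proof}
Let $d_i(q)$ be the least weight of a run on $a_1\cdots a_i$ from an initial
state to $q$. For $0\le j<f(w)$ consider the sets $X_i=\{q\mid d_i(q)\le j\}$.
If an $a_i$-transition of weight $c$ goes from $p\in X_{i-1}$ to $q\notin X_i$,
then $d_{i-1}(p)\le j<d_{i-1}(p)+c$. Hence $c=1$ and $j=d_{i-1}(p)$. So these
sets form a path, and different $j$ share no edge of capacity $1$.

Conversely, fix an optimal run. Along any path from $A$ to $B$, the run starts
inside the sets and ends outside them. Where it leaves, it has weight $1$ and
the path uses an edge of capacity $1$. Each position carries at most $4^{|Q|}$
edges.
\end{proof}

\subsection{From flows to markings}

The root of the scheme $\mathsf S_r$ has two leaves as children, labelled $1$
and $\infty$. If $r\ge1$ it also has a min child, whose children are the roots
of $8r+2$ copies of $\mathsf S_{r-1}$. For a set $H$ of vertices, let $H_{>x}$
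and $H_{<x}$ be its parts in the layers after and before that of $x$.

A marking of $J$ by $\mathsf S_r$ \emph{certifies} $(J,A,U,B)$ if the following
conditions hold.
\begin{enumerate}
\item Each block of one of the two leaves below the root is a position with an
edge from $A$ to $B$ whose capacity is the label of that leaf.
\item For each block $K$ of the min child there are $H^-,H^+\subseteq U$ and
$v\in H^-\cap H^+$ with the following property. For each pair $(A',B')$ among
\[
(A,H^-),\quad(\{x\},H^-_{>x})\ \ (x\in H^-\setminus\{v\}),\quad
(H^+,B),\quad(H^+_{<x},\{x\})\ \ (x\in H^+\setminus\{v\}),
\]
some copy of $\mathsf S_{r-1}$ has a block $K'\subseteq K$ on which its marking
certifies a task $(K',A',U',B')$ with $U'\subseteq U$.
\end{enumerate}

\begin{lem}\label{lem:sound}
A marking by $\mathsf S_r$ that certifies $\tau$ has value at most
$(2r+2)\Phi(\tau)$.
\end{lem}
\begin{proof}
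We use induction on $r$. Each of the two leaves contributes at most
$\Phi(\tau)$. For a block $K$ of the min child, consider the edges from
$A\cup U$ to $U\cup B$ at positions in $K$. By the max-flow min-cut theorem,
there is a set $Z\supseteq A$, disjoint from $B$, such that those of these edges
that leave $Z$ have total capacity $\Phi(K,A,U,B)$.

One of the listed pairs has $A'\subseteq Z$ and $B'\cap Z=\emptyset$. Indeed, if
$v\notin Z$, take a latest $x\in H^-\cap Z$, or take $(A,H^-)$ if there is none.
If $v\in Z$, take an earliest $x\in H^+\setminus Z$, or take $(H^+,B)$ if there
is none. For this pair, $\Phi(K',A',U',B')\le\Phi(K,A,U,B)$. So $K$ has value
at most $2r\,\Phi(K,A,U,B)$. Flows in disjoint blocks add up, which concludes.
\end{proof}

\begin{lem}\label{lem:complete}
If $\tau$ has width at most $r$ and a flow of size $N$, then some marking by
$\mathsf S_r$ certifies $\tau$ and has value $\gtrsim N$.
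\end{lem}
\begin{proof}
We use induction on $r$. Choose a flow of size $N$ minimising the sum of the
squared lengths of its paths. If at least half of the paths are single edges,
as is always the case for $r=0$, marking the leaves suffices. Otherwise discard
the single edges.

\emph{Step 1: disjoint groups.} Say that a path is nested in another if it
starts strictly later and ends strictly earlier. Two such paths share no
vertex, since exchanging their tails would decrease the sum of squares. So a
chain of nested paths has at most $r$ members: look at a layer containing an
inner vertex of the innermost one. Hence some $N/2r$ paths contain no nested
pair. Order these so that their first and last layers are both non-decreasing.

Form groups as follows. Let $\ell_j$ be the layer of the last inner vertex of
the first remaining path, and let group $j$ consist of the remaining paths that
start before layer $\ell_j$. All of them have an inner vertex in layer
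$\ell_j$. The $\ell_j$ increase strictly, and group $j$ lies between layers
$\ell_{j-1}$ and $\ell_{j+1}+1$, when these are defined. So groups $j$ and
$j+3$ occupy disjoint intervals of positions. Keep the best residue class
modulo $3$, and in group $j$ keep the paths through the most used vertex of
layer $\ell_j$. At least $N/6r^2$ paths remain. The intervals occupied by the
groups are the blocks of the min child.

\emph{Step 2: one group.} Consider a group of $N'$ paths through $v$. Let $s$
be a median of their first layers. Let $H^-$ consist of the vertices of $U$ in
the layers from $s+1$ to that of $v$ which lie on at least $N'/2r$ of the paths.
Each of these layers contains such a vertex. So the other vertices of $U$ in
these layers form a set $U'$ of width at most $r-1$.

Stop the paths that start in layer $s$ or later at their first vertex in $H^-$.
This gives a flow of size at least $N'/2$ from $A$ to $H^-$ through $U'$.

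For $x\in H^-\setminus\{v\}$, follow the paths through $x$ to their next vertex
in $H^-$. Let $K_x$ be the interval of positions from $x$ to a median of the
layers so reached. Within $K_x$ we have a flow of size at least $N'/4r$ from
$x$ to $H^-_{>x}$ through $U'$. Moreover, at each position of $K_x$, at least
$N'/4r$ paths have $x$ as their most recent vertex in $H^-$. Thus each position
lies in at most $4r$ intervals $K_x$, and these intervals split into $4r$
families of disjoint intervals.

By induction, $4r+1$ copies of $\mathsf S_{r-1}$ certify all these tasks, each
with value $\gtrsim N'$. The other $4r+1$ copies treat symmetrically the parts
of the paths after $v$. So the block has value $\gtrsim N'$, and summing over
the groups concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
Take $r=2^{|Q|}$, and call a marking valid if it certifies the main task. A set
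of vertices is coded by $2^{|Q|}$ sets of layers, so validity is definable in
monadic second-order logic. It is therefore effectively regular~\cite{Tho97}.
The three lemmas give the bounds.
\end{proof}

\section{Patterns}\label{sec:pat}

\subsection{Annotated words and signatures}

Annotate a word $w\in D$, for each $j$, with an accepting run of $\A_j$ and a
marking. If $\A_j$ is min-plus, this is any valid marking. If $\A_j$ is
max-plus, the scheme has a single leaf, labelled $1$, whose blocks are the
positions where the chosen run has weight $1$. Annotated words $W$ form a
regular language $L$.

Let $\sigma_j(W)$ be the value of the $j$-th marking. Let $g_j(W)$ be $f_j(w)$
if $\A_j$ is max-plus, and the weight of the $j$-th run otherwise. Then
\begin{equation}\label{eq:sand}
\sigma_j(W)\lesssim f_j(w)\le g_j(W),
\end{equation}
and every $w\in D$ has an annotation with $\sigma_j(W)\asymp g_j(W)$ for all
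$j$.

Each $g_j$ is computed by a max-plus automaton on the states of $\A_j$. In the
disjoint union of these automata, the \emph{support} of a word $u$ is the set of
pairs $(p,q)$ joined by a run on $u$. For such a pair, $G(u)_{pq}$ is the
largest weight of such a run.

A \emph{fragment} is a non-empty factor $u$ of a word of $L$. We regard root
blocks as extending beyond both ends of the word. For each inner node, at most
one block enters $u$ from the left and at most one leaves it on the right. For
each such block, take the sum or minimum, as the node prescribes, of the values
of its children's blocks that lie entirely in $u$. These numbers form the
\emph{signature} $\sigma(u)$. A node $\phi$ \emph{spans} $u$ if the same block
enters and leaves, and we then write $\sigma_\phi(u)$ for its number. In
particular $\sigma_j(W)$ is a coordinate of $\sigma(W)$. The \emph{shape} of
$u$ records which nodes enter, leave and span it. Fix a morphism $\mu$ to a
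finite semigroup that recognises $L$ and determines support and shape. We call
$\mu(u)$ the \emph{type} of $u$.

Let $xy$ be a fragment. Suppose that a block of $\psi$ crosses the gap between
$x$ and $y$, and that $\psi$ spans neither. This block lies in $xy$; call its
value $\beta_\psi(x,y)$. It is the sum or minimum of a coordinate of
$\sigma(x)$, a coordinate of $\sigma(y)$, and the $\beta_\chi(x,y)$ for the
children $\chi$ that cross the gap. The same recursion for the other blocks
shows:
\begin{itemize}
\item[(P)] Each coordinate of $\sigma(xy)$, and each $\beta_\psi(x,y)$, is given
by an expression in $+$, $\min$ and the coordinates of $\sigma(x),\sigma(y)$.
The expression depends only on the shapes.
\end{itemize}

For an idempotent support we write $p\to q$ if it contains $(p,q)$. A pair
$(r,s)$ is \emph{cyclic} if $r\to s\to r$.

\begin{lem}\label{lem:idem}
Let $u=u_1\cdots u_m$, where the $u_i$ are fragments of the same idempotent
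type.
\begin{enumerate}
\item[(a)] Let $m\ge3$. Let $\Lambda_{rs}$ be the sum of the $G(u_i)_{rs}$ over
$1<i<m$ if $(r,s)$ is cyclic, and their maximum otherwise. Then
\[
G(u)_{pq}\asymp\max\Bigl(\max_{p\to s\to q}G(u_1)_{ps},\
\max_{p\to r\to s\to q}\Lambda_{rs},\ \max_{p\to r\to q}G(u_m)_{rq}\Bigr).
\]
\item[(b)] For non-spanning nodes, $u$ has the left coordinates of $u_1$ and the
right coordinates of $u_m$. For a spanning node $\phi$, the number
$\sigma_\phi(u)$ is the sum or minimum of all $\sigma_\phi(u_i)$ and all
$\beta_\psi(u_i,u_{i+1})$, where $\psi$ ranges over the non-spanning children of
$\phi$ that cross the gaps.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Once a run has crossed some $u_i$ along a non-cyclic pair, no state seen at
an earlier gap reappears at a later one. So this happens fewer than $n$ times,
which gives the upper bound. By idempotence, each single term on the right
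extends to a run from $p$ to $q$. A cyclic pair can moreover be used at all
indices $1<i<m$ of one parity, returning from $s$ to $r$ in between.

(b) A block of a non-spanning node crosses at most one of the $m+1$ boundaries
of the $u_i$. A block of a spanning node does not lie in $u$.
\end{proof}

\subsection{Estimates}

\emph{Patterns} are given by $T::=a\mid TT\mid T^z$, where $a$ is a letter and
each \emph{loop} $T^z$ has its own variable $z$. We identify a loop with its
variable. For a vector $t$ of non-negative reals, the word $T[t]$ is obtained by
repeating the body of each loop $z$ exactly $\lceil2^{t_z}\rceil+2$ times. We
require bodies to have idempotent type, so that the type of $T[t]$ does not
depend on $t$. We only consider patterns whose instances are fragments.

\begin{lem}\label{lem:est}
Each coordinate of $\log G(T[t])$ and $\log\sigma(T[t])$ is within a constant of
a function of $t$, its \emph{estimate}, built from $0$ and $\pm\infty$ by
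$\max$, $\min$ and addition of a variable.
\end{lem}
\begin{proof}
We use induction on $T$. For products, use matrix multiplication, (P), and
$x+y\asymp\max(x,y)$. For a loop $u^m$, use Lemma~\ref{lem:idem}. There
$\Lambda_{rs}$ is $(m-2)G(u)_{rs}$ or $G(u)_{rs}$. For spanning $\phi$, we have
$\sigma_\phi(u^m)\asymp m\,\sigma_\phi(uu)$ at a sum node and
$\sigma_\phi(u^m)=\sigma_\phi(uu)$ at a min node.
\end{proof}

Estimates are positively homogeneous. The parameter space of a pattern is a
finite union of rational polyhedral cones, its \emph{cells}, on which the
estimates of all its subpatterns are linear or constantly $\pm\infty$.

\begin{rex}
Ignoring annotations, on $(ba^yb)^z$ the estimates of $\log f_1$ and $\log f_2$
are $t_y+t_z$ and $\max(t_y,t_z)$. This pattern alone yields all of $\C$.
\end{rex}

\section{Every word is matched by a pattern}\label{sec:match}

\begin{prop}\label{prop:match}
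One can compute a finite set $\mathcal T$ of patterns such that, for every
$W\in L$, some instance $V=T[t]$ with $T\in\mathcal T$ satisfies
$\mu(V)=\mu(W)$, $G(V)\lesssim G(W)$ and $\sigma(V)\gtrsim\sigma(W)$.
\end{prop}

The following averaging lemma is what avoids a logarithmic loss.

\begin{lem}\label{lem:ent}
Let $(t^i)$ be a finite non-empty family of vectors and $y$ a linear form. There
are a convex combination $\bar t$ of the $t^i$ and $s\ge0$ such that
$2^{s+x(\bar t)}\le\sum_i2^{x(t^i)}$ for every linear form $x$, with equality
for $x=y$.
\end{lem}
\begin{proof}
Let $(p_i)$ be the probability vector proportional to $(2^{y(t^i)})$. Put
$\bar t=\sum p_it^i$ and $s=-\sum p_i\log p_i$. By Jensen's inequality,
$\sum_ip_i2^{x(t^i)-\log p_i}\ge2^{x(\bar t)+s}$. For $x=y$ all the exponents on
the left are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
We first colour the gaps of $W$. At a gap $W=W'W''$, let $\psi$ be a non-root
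node that crosses it. In each sum in the expression for $\beta_\psi(W',W'')$,
keep only a largest term. What remains is the minimum of a set $X_\psi$ of
coordinates, with two properties:
\begin{enumerate}
\item[(i)] at $(W',W'')$, every coordinate in $X_\psi$ is
$\gtrsim\beta_\psi(W',W'')$;
\item[(ii)] if the same nodes cross the gap of a fragment $xy$, and $\psi$ spans
neither $x$ nor $y$, then $\beta_\psi(x,y)$ is at least the minimum of these
coordinates at $(x,y)$.
\end{enumerate}
The colour of the gap is the family $(X_\psi)_\psi$. The end of $W$ gets an
arbitrary colour.

Simon's theorem~\cite{Sim90,Kuf08} states that, for a morphism to a finite
semigroup $S$, every non-empty word has a factorisation tree of height at most
$3|S|$ in which the children of any node with at least three children have the
same idempotent image. Apply it to the morphism recording the type of a factor
and the colour of the gap that follows it.

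We prove the proposition for the factor $u$ at each node, by induction on its
height $h$, with a finite set $\mathcal T_h$. Leaves are trivial. Let
$u=u_1\cdots u_m$, and let $v_i$ be the instance given for $u_i$. If $m\le4$,
take $v_1\cdots v_m$; by (P) only a constant factor is lost. Now let $m\ge5$.

\emph{One loop for each spanning sum node $\phi$.} Put
$y_i=\sigma_\phi(v_iv_{i+1})$. By Lemma~\ref{lem:idem}(b) and (P),
$\sigma_\phi(u)\lesssim\sum_{i<m}y_i$. Classify the indices $2\le i\le m-2$ by
the patterns $T,T'$ of $v_i,v_{i+1}$ and by a cell of $TT'$ containing their
parameters. There are boundedly many classes. Choose one with the largest sum
of the $y_i$.

Apply Lemma~\ref{lem:ent} to the parameters in this class, with $y$ the estimate
of $\log\sigma_\phi$. If the sum is $0$ or $\infty$, take instead one pair with
$y_i$ maximal, and $s=0$. We obtain instances $x_\phi,x'_\phi$ of $T,T'$, and
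$N_\phi=\lceil2^s\rceil+2$. Estimates are linear on the cell, so:
\begin{enumerate}
\item $N_\phi\,\sigma_\phi(x_\phi x'_\phi)\gtrsim y_2+\dots+y_{m-2}$;
\item $N_\phi G(x_\phi)$ and $N_\phi G(x'_\phi)$ are entrywise
$\lesssim\sum_{1<i<m}G(v_i)$;
\item up to a constant factor, each coordinate of $G$ or $\sigma$ at $x_\phi$
or $x'_\phi$ lies between the least and the largest of its values at
$v_2,\dots,v_{m-1}$.
\end{enumerate}
Define
\[
v=v_1v_2\ \prod_\phi(x_\phi x'_\phi)^{N_\phi}\ v_{m-1}v_m .
\]
This is an instance of one of finitely many patterns built from
$\mathcal T_{h-1}$, and it has the type of $u$.

\emph{Verification.} Lemma~\ref{lem:idem}(a) gives $G(v)\lesssim G(u)$, using
(2) for cyclic pairs and (3) for the others. For $\sigma$ we use
Lemma~\ref{lem:idem}(b). Non-spanning nodes are handled by $v_1$ and $v_m$. For
a spanning sum node, $\sigma_\phi(v)$ is at least each of $y_1$, $y_{m-1}$ and
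the left side of~(1).

Finally let $\phi$ be a spanning min node, and put $K=\sigma_\phi(u)$. Every
$\sigma_\phi(u_i)$ is at least $K$. So is every $\beta_\psi(u_i,u_{i+1})$, for
$\psi$ a non-spanning child that crosses the gaps. The set $X_\psi$ is the same
at all $m-1$ gaps, and its coordinates concern blocks lying in $u_iu_{i+1}$. By
(i), the right coordinates in $X_\psi$ are $\gtrsim K$ at $u_1,\dots,u_{m-1}$,
and the left ones are $\gtrsim K$ at $u_2,\dots,u_m$. All these bounds pass to
the $v_i$, and by (3) to the averaged words. By (ii), $\beta_\psi\gtrsim K$ at
every gap between consecutive factors of $v$. Hence $\sigma_\phi(v)\gtrsim K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
For $T\in\mathcal T$ with instances in $L$, let $\gamma_j(t)$ and $\lambda_j(t)$
be the estimates of $\log(1+g_j)$ and $\log(1+\sigma_j)$. They are finite
by~\eqref{eq:sand}. Put
\[
\C=\bigcup_T\{\gamma(t)\mid t\ge0,\ \gamma(t)\le\lambda(t)\}.
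\]
Each cell contributes a computable rational polyhedral cone. If
$\gamma(t)\le\lambda(t)$, then by~\eqref{eq:sand} the word underlying $T[t]$ has
its $\Log$ within a constant of $\gamma(t)$.

Conversely, let $w\in D$. Apply Proposition~\ref{prop:match} to an annotation
with $\sigma_j\asymp g_j$ for all $j$. We get $T$ and $t$ with
\[
\Log(w)-O(1)\le\lambda(t)\le\gamma(t)+O(1)\le\Log(w)+O(1).
\]
Hoffman's bound~\cite{Hof52} states that a point violating a fixed feasible
system of linear inequalities by $O(1)$ is at distance $O(1)$ from a solution.
So the cell of $t$ contains $t'=t+O(1)$ with $\gamma(t')\le\lambda(t')$. The
point $\gamma(t')\in\C$ is within a constant of $\Log(w)$.
\end{proof}

\section{Decision procedure for max-plus automata}\label{sec:pspace}

From now on markings are not needed. We only require the bodies of loops to have
idempotent support. The estimate $\hG(t)$ of $\log G$ is computed as before. We
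write $t(S)=\sum_{z\in S}t_z$.

\subsection{Moving repetitions inwards}

In $T[0]$ every loop has three iterations. A \emph{pointed run} is a run on
$T[0]$ together with a position at which it has weight $1$. Its \emph{set}
consists of the loops whose iteration containing that position is crossed along
a cyclic pair. By Lemma~\ref{lem:idem}(a) and induction on $T$,
\begin{equation}\label{eq:sets}
\hG(t)_{pq}=\max\{t(S)\mid S\text{ is the set of a pointed run from $p$ to
$q$}\}.
\end{equation}
Note that a cyclic pair used in a first or last iteration can also be used in
the middle one.

The \emph{classes} of an idempotent support, or of a loop with such a body, are
the classes of the equivalence $r\to s\to r$ on $\{r\mid r\to r\}$.

\begin{lem}\label{lem:sat}
Let $z'$ be the innermost loop around $z$. Then $z'$ has at most as many classes
as $z$. If it has as many, and $z$ is in the set $S$ of a pointed run, then some
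pointed run with the same endpoints has a set containing $S\cup\{z'\}$.
\end{lem}
\begin{proof}
The supports of the two bodies are $e$ and $e'=xey$, for some relations $x,y$.
For $c$ in a class of $e'$, idempotence of $e$ gives $d$ in a class of $e$ with
$c\xrightarrow{xe}d\xrightarrow{ey}c$. If two such $d$ are equivalent, so are
the corresponding $c$. This proves the inequality, for any idempotents with
$e'=xey$. In case of equality, every class of $e$ arises in this way.

Suppose that the pointed run crosses its iteration of $z$ from $r$ to $s$, and
the surrounding three iterations of $z'$ from $p$ to $q$. Choose $c,d$ as above
with $d$ in the class of $r$ and $s$. Then $c\xrightarrow{xe}r$ and
$s\xrightarrow{ey}c$. So there is a cycle at $c$, on one iteration of $z'$, that
contains the pointed iteration of $z$. Going through $r$ and $s$ also gives
$p\xrightarrow{e'}c\xrightarrow{e'}q$. Use this cycle as the middle iteration of
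$z'$, and leave the run unchanged before $p$ and after $q$.
\end{proof}

By~\eqref{eq:sets}, where only inclusion-maximal sets matter, we obtain:
\begin{itemize}
\item[(M)] If $z'$ encloses $z$ and has as many classes, then adding $t_{z'}$ to
$t_z$ and resetting $t_{z'}$ to $0$ increases no entry of $\hG$.
\end{itemize}
A loop of value $0$ can be \emph{unfolded}, that is, replaced by copies of its
body with fresh variables that inherit their values. This preserves the words
$T[st]$ for all $s\ge0$, and hence the estimates at $t$.

\subsection{PSPACE algorithm}

Let all the automata be max-plus, so that $g_j=f_j$ and annotations can be
erased. Then $\C$ is the set of all $\gamma(t)$, over all patterns with
instances in $D$. One inclusion follows from the construction of $\C$. For the
other, $s\gamma(t)$ stays at bounded distance from $\Log(D)$ as $s\to\infty$.

\begin{prop}\label{prop:few}
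Every $x\in\C$ is obtained from a pattern with at most $2kn$ loops.
\end{prop}
\begin{proof}
Put $\|a\|=0$, $\|TT'\|=\|T\|+\|T'\|$ and $\|T^z\|=3\|T\|+1$. Take $T,t$ with
$\gamma(t)=x$ and $\|T\|$ minimal. Unfolding decreases $\|T\|$, so no parameter
vector of $T$ giving $x$ has a zero coordinate.

For each $j$ with $x_j>0$, choose an inclusion-maximal set $S_j$ of an accepting
pointed run of $\A_j$ with $t(S_j)=x_j$. Let $J(z)=\{j\mid z\in S_j\}$. This set
is non-empty, since otherwise $t_z$ could be reset to $0$.

Consider the loops with a given number of classes, which is between $1$ and $n$.
If $J(z)$ meets $J(z')$, then one loop encloses the other, say $z'$ encloses
$z$. Lemma~\ref{lem:sat} gives $J(z)\subseteq J(z')$. The inclusion is strict,
since otherwise the move (M) would preserve every $t(S_j)$, hence $x$, and
create a zero. So these sets $J(z)$ are distinct and form a laminar family on
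$\{1,\dots,k\}$. There are fewer than $2k$ of them.
\end{proof}

We test~\eqref{eq:no} in non-deterministic polynomial space, which suffices by
Savitch's theorem.
\begin{itemize}
\item Guess the arrangement of at most $2kn$ loops.
\item Guess each maximal loop-free factor letter by letter. Store only its
matrix over the three values ``no run'', ``largest weight $0$'' and ``largest
weight positive''. Check idempotence of the supports and acceptance.
\item Guess a rational vector $t$ of polynomial size. Compute $\gamma(t)$ by the
recursion of Lemma~\ref{lem:est}, and check~\eqref{eq:no} for $x=\gamma(t)$.
\end{itemize}
A vector $t$ of polynomial size suffices. Indeed, once $a$ and the maximising
sets $S_j$ are fixed, the conditions are $t\ge0$, $t(S)\le t(S_j)$ for all sets
$S$ of $\A_j$, and, after scaling, $\sum_j(a_j-b_j)t(S_j)\ge1$ for $b\in R$. A
feasible linear system has a solution of size polynomial in the number of
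variables and in the size of one inequality~\cite[Chapter~10]{Sch86}.
PSPACE-hardness is proved in~\cite{DPT25}, for automata that accept all words.
This establishes the max-plus part of Theorem~\ref{thm:main}.

\begin{proof}[End of the proof of Theorem~\ref{thm:exp}]
By Proposition~\ref{prop:few}, if $\alpha$ exists it is the optimum of a linear
program with at most $4n$ variables and coefficients $0$ and $1$. So it has
polynomial size. We enumerate the candidates and test $1+f\lesssim(1+g)^\alpha$
for each.

Now count classes in the automaton for $g$ alone, which has, say, $n'$ states.
Take an optimal $t$, with $\alpha=t(S)$ for a set $S$ of the automaton for $f$.
Reset the variables outside $S$ to $0$. Within $S$, use (M) to leave at most one
non-zero variable for each number of classes. At most $n'$ remain. Each belongs
to a set of the automaton for $g$, since otherwise the first case of the theorem
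would hold. So each is at most $1$, and $\alpha\le n'$.
\end{proof}

\section{Decision procedure for tropical automata}\label{sec:nexp}

\subsection{Estimates for min-plus automata}

We now annotate words with the $k$ runs only. Let $h_j$ be $f_j$ if $\A_j$ is
min-plus, and the weight of the $j$-th run otherwise. Then $h_j\le f_j\le g_j$,
and the $h_j$ are computed by min-plus automata with $n$ states in total. Let
$M(u)$ be their min-plus matrix, with entry $+\infty$ where there is no run.

Put $\omega=(3^{n^2})!$. The $\omega$-th power of any matrix of dimension at
most $n$, over a semiring with at most three elements, is idempotent. From now
on a loop stands for $\omega(\lceil2^{t_z}\rceil+2)$ repetitions. This does not
affect the earlier estimates.

The estimate $\hM$ of $\log M$ is computed by
\begin{equation}\label{eq:loop}
(EE')_{pq}=\min_r\max(E_{pr},E'_{rq}),\qquad
E^{[t]}_{pq}=\min_r\max(F_{pr},F_{rr}+t,F_{rq}),\quad F=E^\omega,
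\end{equation}
for products and loops respectively. Comparing entries with each threshold
shows that $\omega$-th powers of $\hM$ and of $\hG$ are idempotent. In
particular $E^{[0]}=F$.

To justify the rule for loops, cut the word into $N=\lceil2^t\rceil+2$ factors
with estimate $F$. Cycling at $r$ gives the upper bound. If $N\ge2n$, any run
contains at least $N/2n$ disjoint cycles at some state $r$, each of weight
$\gtrsim2^{F_{rr}}$. It also has weight $\gtrsim2^{F_{pr}}$ and
$\gtrsim2^{F_{rq}}$. If $N<2n$ then $t=O(1)$, and we use $E^{[0]}=F$.

Let $\eta_j$ be the estimate of $\log(1+h_j)$. Call a pattern \emph{accepted} if
its instances are accepted by the automata for all $g_j$ and $h_j$. For these
patterns $\eta\le\gamma$, and
\begin{equation}\label{eq:cone}
\C=\{\gamma(t)\mid T\text{ accepted},\ t\ge0,\ \gamma(t)\le\eta(t)\}.
\end{equation}
The inclusion $\subseteq$ holds because $\sigma_j\lesssim h_j$ in
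Section~\ref{sec:pat}. The converse follows by scaling, as before.

The \emph{value} of a pattern with parameters consists of its supports for $G$
and $M$ and of the matrices $\hG,\hM$. A value \emph{dominates} another if it
has the same supports, entrywise no larger $\hG$, and entrywise no smaller
$\hM$. Domination is compatible with products and loops, and it preserves the
point obtained in~\eqref{eq:cone}.

\subsection{Polynomial nesting depth}

Let $F$ be idempotent for the product~\eqref{eq:loop}. Say that $q$ is
\emph{below} $p$ if $\max(F_{pq},F_{qp})\le F_{pp}<+\infty$. This is a preorder
on the states with $F_{pp}<+\infty$, and it implies $F_{qq}\le F_{pp}$. Its
minimal classes are the \emph{basins} of $F$. Let $B$ contain one state of each
basin. In~\eqref{eq:loop}, $r$ can be replaced by any state below it, so we may
take $r\in B$. With the usual notation for submatrices, this and minimality give
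\begin{align}
F&=F_{\bullet B}F_{B\bullet},\label{eq:b1}\\
\max(F_{cd},F_{dc})&>\max(F_{cc},F_{dd})\qquad(c\ne d\text{ in }B).\label{eq:b2}
\end{align}
An idempotent $F'=XF^{[t]}Y$ has at most as many basins as $F$. Indeed, an
optimal cycle at a representative of a basin of $F'$ passes through a state of
$B$, and by~\eqref{eq:b2} for $F'$, different basins use different states.

The \emph{rank} of a loop is its number of classes plus the number of basins of
the $\omega$-th power of the matrix $\hM$ of its body. It is at most $2n$.
Neither summand decreases on passing to an inner loop.

\begin{prop}\label{prop:depth}
Every accepted pattern with parameters is dominated by one of nesting depth
$O(n^5)$.
\end{prop}
\begin{proof}
Fix a loop $z_0$, with $\rho$ basins. Call \emph{active} the loops of the same
rank inside it, including $z_0$. They all have $\rho$ basins and the same number
of classes. We dominate $z_0$ by a pattern in which active loops are nested to
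depth $O(n^4)$, and in which the other loops are unchanged copies of loops of
larger rank. Downward induction on the rank then concludes.

\emph{Step 1: framing.} An active loop is \emph{framed} if its body has
idempotent value, and begins and ends with copies of one pattern $H$ that has
idempotent value, $\rho$ basins and no active loop. We frame all active loops
from the inside out without changing values. Copies always get fresh variables.

For an innermost one with body $U$, use the body $HH$ with $H=U^\omega$. Any
other has a body $XLY$, where $L$ is an active loop already framed by some $H$.
This body has the same value as $X_1X_2$, where $X_1=XH$ and $X_2=HLY$. Replace
the loop by
\[
X_1\,\bigl((X_2X_1)^\omega\bigr)^z\,(X_2X_1)^{\omega-1}X_2 .
\]
The number of repetitions of $X_1X_2$ remains a multiple of $\omega$ and changes
by a bounded factor, so the value is unchanged. The new loop is framed. Its
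numbers of classes and basins are unchanged, because the values of
$(X_1X_2)^\omega$ and $(X_2X_1)^\omega$ are factors of each other.

\emph{Step 2: reduction to dimension $\rho$.} Let $E$ and $H$ now denote the
matrices $\hM$ of the body and of the frame of an active loop $z$. Let $B$
represent the basins of $H$, and put $K_z=E_{BB}$. From $E=HEH$
and~\eqref{eq:b1} for $H$, we get, for $F=E^\omega$,
\[
F=F_{\bullet B}F_{B\bullet},\qquad F_{BB}=K_z^\omega,\qquad
F_{\bullet B}=H_{\bullet B}F_{BB},\qquad F_{B\bullet}=F_{BB}H_{B\bullet}.
\]
The first identity shows that every $r$ with $F_{rr}<+\infty$ has a state of $B$
below it. Hence $E^{[t_z]}=H_{\bullet B}K_z^{[t_z]}H_{B\bullet}$.

All this holds for any values of the active variables. So $K_z$ is a product of
$\rho\times\rho$ matrices of two kinds: \emph{constants}, which do not depend on
the active variables, and one matrix $K_y^{[t_y]}$ for each active child $y$ of
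$z$. At the given $t$, the matrix $E$ is idempotent and has $\rho$ basins, each
meeting $B$. So $K_z$ is idempotent and satisfies~\eqref{eq:b2} for all pairs of
distinct indices. Write $b_c(z)=(K_z)_{cc}$.

\emph{Step 3: tracks.} In the product for $K_z$, write each $K_y^{[t_y]}$ as
$K_y\Delta_yK_y$, where $\Delta_y$ has diagonal entries $b_c(y)+t_y$ and all
other entries $+\infty$. The cost of a path is its largest entry. For each $c$,
choose a path from $c$ to $c$ of cost $b_c(z)$. By~\eqref{eq:b2} these $\rho$
paths are disjoint, so they induce a permutation on each factor.

On a factor $K_y$ this permutation is the identity. Otherwise take a non-trivial
cycle of it, and let $b$ be the largest cost of the paths that use this cycle.
By idempotence, all entries of $K_y$ between states of the cycle are at most
$b$. One could then switch between these paths at cost at most $b$,
contradicting~\eqref{eq:b2}.

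We can therefore renumber indices, from the outside in, so that all chosen paths
use only diagonal entries. Induction on $z$ now gives the following, where $g$
ranges over the constants at any depth inside $z$, and $C_g$ is the set of
active loops strictly inside $z$ that enclose $g$:
\begin{equation}\label{eq:tracks}
b_c(z)=\max_g\bigl(g_{cc}+t(C_g)\bigr),\qquad
(K_z)_{cd}\le\max\bigl(g_{cd},b_c(z),b_d(z)\bigr).
\end{equation}
Let $C(z,c)$ be the set $C_g$ of a maximising $g$.

\emph{Claim.} Change the active variables to any $t'$ with
$t'(C(z,c))\ge t(C(z,c))$, and let $K'_z$ be the new matrix. Then
$((K'_z)^\omega)_{cc}\ge b_c(z)$.

Unravelling~\eqref{eq:loop}, this entry is the least cost of a walk from $c$ to
$c$ through entries of constants. The walk crosses each loop $y$ in three parts,
and the entries of the middle part are increased by $t'_y$. If the walk stays at
$c$, its cost is at least $g_{cc}+t'(C_g)$ for every $g$, as required. Otherwise
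its off-diagonal entries form a closed walk through $c$. Suppose they are all at
most $b_c(z)$, and let $b$ be the largest $b_d(z)$ over the visited indices $d$.
By~\eqref{eq:tracks} and idempotence, all entries of $K_z$ between visited
indices are at most $b$. This contradicts~\eqref{eq:b2} and proves the claim.

\emph{Step 4: new parameters.} Let $\Theta$ be the set of the at most $n^2$
finite entries of the matrix $\hM$ of the original loop $z_0$. An active loop
$z$ is \emph{critical} if $b_c(z)<\theta\le b_c(z)+t_z$ for some $c$ and some
$\theta\in\Theta$. If $y$ is a child of $z$, then $b_c(z)\ge b_c(y)+t_y$. So a
branch of nested loops contains at most $n^3$ critical ones.

Call \emph{chains} the sets $\{z\}$ and $C(z,c)$ for critical $z$. Reset the
active loops that lie in no chain to $0$. Group the others according to the
chains that contain them, and move the total value of each group to its
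innermost loop. Call the result $t'$. It has the same sum as $t$ on every chain,
and by (M) no entry of $\hG$ increases. A chain that meets a branch does so in
an interval, and it comes from a critical loop on that branch. So each branch
meets at most $2(n+1)n^3$ groups. Unfolding the active loops of value $0$ gives
the required depth.

It remains to check that $\hM$ does not decrease. Fix $\theta\in\Theta$. We show
by induction on $z$ that entries of $K_z^{[t_z]}$ that are at least $\theta$
remain so. This property is preserved by products, so it holds for
$F'=(K'_z)^\omega$ compared with $K_z$. Suppose that
$\max(F'_{pc},F'_{cc}+t'_z,F'_{cq})<\theta$. Then $(K_z)_{pc}$, $b_c(z)$ and
$(K_z)_{cq}$ are less than $\theta$. If $b_c(z)+t_z\ge\theta$, then $z$ is
critical. So $t'_z=t_z$, and the claim gives $F'_{cc}+t'_z\ge\theta$, a
contradiction. Hence the old entry at $(p,q)$ was already less than $\theta$.
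By Step~2 and the choice of $\Theta$, no entry of $\hM$ decreases.
\end{proof}

\subsection{NEXPTIME algorithm}

A pattern of depth $d$ is dominated by one of size $2^{O(n^4(d+1))}$. To see
this, write it as a product of letters and loops. Take as thresholds the at most
$2n^2$ entries of its matrices $\hG$ and $\hM$. For each prefix of the product,
record the supports, the entries of $\hG$ above each threshold, and the entries
of $\hM$ below each threshold. These records are compatible with products, and
there are $2^{O(n^4)}$ of them. Deleting the factors between equal records gives
a dominating product of length $2^{O(n^4)}$. Then treat the bodies of the
remaining loops in the same way.

By Proposition~\ref{prop:depth}, patterns of exponential size therefore suffice
in~\eqref{eq:cone}. To test~\eqref{eq:no}, guess $a$ and such a pattern. Its
estimates are given by circuits of exponential size, with $\omega$-th powers
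computed by repeated squaring. Guess which argument each $\min$ or $\max$ gate
selects. The conditions $\gamma(t)\le\eta(t)$ and
$\langle a-b,\gamma(t)\rangle\ge1$, for $b\in R$, then become a linear program
of exponential size. So the polynomial big-O problem is in coNEXPTIME.

\section{Comparing min-plus with max-plus is coNEXPTIME-hard}\label{sec:hard}

A \emph{simplex variable} $p$ ranges over the triples of non-negative reals with
sum $1$. We consider \emph{sentences} formed of a prefix of quantifiers and a
conjunction of clauses. The prefix quantifies simplex variables existentially,
and Boolean variables existentially or universally. A clause has the form
\[
\kappa\ \Rightarrow\ p(I)<q(I'),
\]
where $\kappa$ is a conjunction of Boolean literals, $p,q$ are distinct simplex
variables and $I,I'\subseteq\{1,2,3\}$. Taking $I'=\emptyset$ expresses
$\neg\kappa$. Conjunctions of such formulas, possibly guarded by literals, can
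be put in this form by renaming variables apart.

\begin{lem}\label{lem:sent}
Deciding whether a sentence is true is NEXPTIME-hard.
\end{lem}
\begin{proof}
We reduce from succinct 3SAT, which is NEXPTIME-complete~\cite{PY86}. There, a
circuit maps the index of a clause to its three literals, and clauses and
variables have $m$-bit indices. An assignment will be given by the binary digits
of a real number. Let $\delta(x)=2x\bmod1$.

A simplex variable $p$ represents the interval $[l,r]=[p_1,p_1+p_2]$. Two
clauses express $p\Subset p'$, meaning $l'<l$ and $r<r'$. Let
$\mathrm{Step}_b(p,p')$ mean $l'<2l-b$ and $2r-b<r'$. It implies that all points
of $p$ have first digit $b$, and that $\delta(p)\subseteq p'$. For $b=0$ it is
expressed by
\[
\exists u\,(u_1<l\wedge u_2<l\wedge l'<u_1+u_2)\ \wedge\
\exists u\,(r<u_1\wedge r<u_2\wedge u_1+u_2<r').
\]
For $b=1$, reflect both intervals by $x\mapsto1-x$.

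Put $R_0(p,p')=\exists b\,\mathrm{Step}_b(p,p')$, and let $R_{d+1}(p,p')$ be
\[
\exists p''\,\forall b\,\exists q\,\exists q'\
[b=0\Rightarrow p\Subset q\wedge q'\Subset p'']\wedge
[b=1\Rightarrow p''\Subset q\wedge q'\Subset p']\wedge R_d(q,q').
\]
The size of $R_d$ is linear in $d$. By induction, $R_d(p,p')$ implies
$\delta^{2^d}(p)\subseteq p'$. Conversely, if $x$ is irrational and
$\delta^{2^d}(x)$ is interior to $p'$, then $R_d(p,p')$ holds for all small
enough intervals $p$ around $x$. To see this, choose the intervals from the last
to the first.

The sentence says that there is $p^0$ such that, for every clause, there are a
literal ``variable $i$ has value $b$'' of that clause and intervals
$p^1,\dots,p^{m+1}$ with:
\begin{itemize}
\item $R_d(p^d,p^{d+1})$ if bit $d$ of $i$ is $1$, and $p^d\Subset p^{d+1}$
otherwise, for $0\le d<m$;
\item $\mathrm{Step}_b(p^m,p^{m+1})$.
\end{itemize}
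The circuit is evaluated with existential Boolean variables. If the sentence is
true, the digits of any point of $p^0$ satisfy all clauses. Conversely, take for
$p^0$ a small interval around an irrational number whose first digits form a
satisfying assignment.
\end{proof}

\begin{prop}
From a sentence with at least one simplex variable, one can build in polynomial
time a min-plus automaton for $f$ and a max-plus automaton for $g$, accepting
all words, such that $f\le cg+c$ fails for every $c$ if and only if the sentence
is true.
\end{prop}
\begin{proof}
Words encode trees whose levels follow the prefix. A simplex variable $p$ gives
three consecutive levels $p_1,p_2,p_3$, where nodes have any positive number of
children. An existential Boolean variable gives a level where nodes have one
child, labelled $0$ or $1$. A universal one gives a level where nodes have two
children, labelled $0$ and $1$. Leaves form a last level. Trees are written with
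brackets that carry levels and labels. A small automaton can guess a format
error, so we can give malformed words the value $f=0$.

The \emph{count} of a node at a level $p_1$ is its number of descendants three
levels down. On a tree, $f$ is the least count. This is a min-plus function.

For a clause $\kappa\Rightarrow p(I)<q(I')$, let $S$ consist of the levels $p_i$
with $i\in I$ and $q_i$ with $i\notin I'$. Give a leaf the value $1$ if the
labels on its branch satisfy $\kappa$, and $0$ otherwise. Take sums at the
levels in $S$ and maxima at the other levels. A max-plus automaton computes the
value at the root: it visits all children at the levels in $S$, guesses one
child elsewhere, and skips children whose label contradicts $\kappa$. It only
remembers the current level and which subtree, if any, it is skipping. Let $g$
be the maximum of these values over all clauses and of the zero function.

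Call a tree \emph{uniform} if the children of each node at a simplex level are
identical. The value of a clause is then the maximum, over the branches
satisfying $\kappa$, of the product of the numbers of children at the levels in
$S$.

Suppose that the sentence is true. Fix a winning strategy, and build a uniform
tree with $\lceil N^{p_i}\rceil$ children at level $p_i$. Then $f\ge N$. The
strategy has finitely many plays, so there is $\varepsilon>0$ with
$p(I)+1-q(I')\le1-\varepsilon$ whenever $\kappa$ holds. Hence
$g=O(N^{1-\varepsilon})$.

Conversely, suppose that $f\le cg+c$ fails for every $c$. By
Theorem~\ref{thm:cone}, there are $\varepsilon>0$ and trees with $f\ge N$ and
$g\le N^{1-\varepsilon}$, for arbitrarily large $N$. Prune them so that all
counts are exactly $N$. This does not increase $g$.

Now make the tree uniform from the bottom up. At a node of a simplex level,
classify the children by the integer parts of the logarithms of their clause
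values and of their contributions to the current count. There are
$(\log N)^{O(1)}$ classes. Keep the class that contributes most to the count,
and replace its members by copies of one of them. At each level, clause values
at most double and counts change by a polylogarithmic factor. The number of
levels is fixed. So we obtain a uniform tree with $g=O(N^{1-\varepsilon})$ and
all counts $N^{1+o(1)}$.

Read a strategy off this tree. At three levels with $n_1,n_2,n_3$ children, play
$p_i=\log n_i/\log(n_1n_2n_3)$. On every branch satisfying $\kappa$ we get
$p(I)+1-q(I')\le1-\varepsilon+o(1)$. For large $N$ the strategy is winning.
\end{proof}

Together with Lemma~\ref{lem:sent}, this completes the proof of
Theorem~\ref{thm:main}.

\section{Conclusion}

Up to constant factors, the joint growth of tropical automata is polyhedral.
Polynomial comparisons between max-plus automata are no harder than the affine
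one, whereas mixing the two kinds leaves PSPACE unless
$\mathrm{PSPACE}=\mathrm{NEXPTIME}$. Our arguments lose constant factors
throughout, and we do not know whether the leading constant in
Theorem~\ref{thm:exp} can be approximated. It would also be interesting to know
whether Theorem~\ref{thm:cone} extends to cost automata with resets.

\begin{thebibliography}{CGFS86}\small
\bibitem[CD13]{CD13} T.~Colcombet and L.~Daviaud. Approximate comparison of
distance automata. In \emph{STACS 2013}, pages 574--585.
\bibitem[CDZ14]{CDZ14} T.~Colcombet, L.~Daviaud and F.~Zuleger. Size-change
abstraction and max-plus automata. In \emph{MFCS 2014}, pages 208--219.
\bibitem[CFO21]{CFO21} T.~Colcombet, N.~Fijalkow and P.~Ohlmann. Controlling a
random population. \emph{Log. Methods Comput. Sci.}, 17(4), 2021.
\bibitem[CGFS86]{CGFS86} F.~Chung, R.~Graham, P.~Frankl and J.~Shearer. Some
intersection theorems for ordered sets and graphs. \emph{J. Combin. Theory
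Ser.~A}, 43:23--37, 1986.
\bibitem[Col09]{Col09} T.~Colcombet. The theory of stabilisation monoids and
regular cost functions. In \emph{ICALP 2009}, pages 139--150.
\bibitem[DPT25]{DPT25} L.~Daviaud, D.~Purser and M.~Tcheng. The big-O problem
for max-plus automata is decidable (PSPACE-complete). \emph{Log. Methods Comput.
Sci.}, 21(3), 2025. Preliminary version by the first two authors in
\emph{LICS 2023}.
\bibitem[FR74]{FR74} M.~Fischer and M.~Rabin. Super-exponential complexity of
Presburger arithmetic. \emph{SIAM-AMS Proceedings}, 7:27--41, 1974.
\bibitem[GMT25]{GMT25} H.~Gimbert, C.~Mascle and P.~Totzke. Optimal sequential
flows. arXiv:2511.13806, 2025.
\bibitem[Hof52]{Hof52} A.~Hoffman. On approximate solutions of systems of linear
inequalities. \emph{J. Res. Nat. Bur. Standards}, 49:263--265, 1952.
\bibitem[Jec21]{Jec21} I.~Jecker. A Ramsey theorem for finite monoids.
arXiv:2101.05895, 2021.
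\bibitem[Kro94]{Kro94} D.~Krob. The equality problem for rational series with
multiplicities in the tropical semiring is undecidable. \emph{Int. J. Algebra
Comput.}, 4(3):405--426, 1994.
\bibitem[Kuf08]{Kuf08} M.~Kufleitner. The height of factorization forests. In
\emph{MFCS 2008}, pages 443--454.
\bibitem[Leu88]{Leu88} H.~Leung. On the topological structure of a finitely
generated semigroup of matrices. \emph{Semigroup Forum}, 37:273--287, 1988.
\bibitem[PY86]{PY86} C.~Papadimitriou and M.~Yannakakis. A note on succinct
representations of graphs. \emph{Inform. and Control}, 71:181--185, 1986.
\bibitem[Sch86]{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer
Programming}. Wiley, 1986.
\bibitem[Sim90]{Sim90} I.~Simon. Factorization forests of finite height.
\emph{Theor. Comput. Sci.}, 72(1):65--94, 1990.
\bibitem[Sim94]{Sim94} I.~Simon. On semigroups of matrices over the tropical
semiring. \emph{RAIRO Theor. Informatics Appl.}, 28:277--294, 1994.
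\bibitem[Tho97]{Tho97} W.~Thomas. Languages, automata, and logic. In
\emph{Handbook of Formal Languages}, volume~3. Springer, 1997.
\end{thebibliography}
\end{document}
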